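\documentclass[fleqn,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Rem}{Remark}[section]

\newcommand{\E}{\mathbb E}
\newcommand{\pr}{\mathbb P}
\newcommand{\N}{\mathcal N}
\newcommand{\eps}{\varepsilon}
\newcommand{\var}{\operatorname{Var}}
\newcommand{\cov}{\operatorname{Cov}}

\begin{document}
\title{Supremum of a strongly dependent stationary Gaussian process over an arbitrary random interval}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X$ be a centered stationary Gaussian process with covariance $r$, and let $T\ge0$ be independent of $X$. We find the exact asymptotics of $\pr(\sup_{s\in[0,T]}X(s)>u)$, as $u\to\infty$, for every distribution of $T$. Berman's condition $r(t)\log t\to0$ is replaced by a flatness condition, which allows $r(t)\log t\to\infty$ and even a positive limit of $r$. For monotone $r$ this condition is necessary and sufficient for our formula. If the tail of $T$ is regularly varying with parameter $\lambda\in(0,1)$ and $r(t)\log t\to\infty$, the probability is of smaller order than in all previously solved cases, and we determine the correction.
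\end{abstract}

\section{Introduction}\label{s.intro}

Let $\{X(t):t\ge0\}$ be a centered stationary Gaussian process whose covariance satisfies $r(t)=1-C|t|^\alpha+o(|t|^\alpha)$ near zero and $r(t)<1$ for $t>0$. Put $M(t)=\sup_{s\in[0,t]}X(s)$. By Pickands' theorem, for fixed $t>0$,
\begin{equation}\label{pic}
\pr(M(t)>u)\sim\frac{t}{m(u)},\qquad \frac1{m(u)}=C^{1/\alpha}\mathcal H_\alpha u^{2/\alpha}\Psi(u),\qquad u\to\infty .
\end{equation}
Arendarczyk and D\k{e}bicki \cite{AD} replaced $t$ by an independent random variable $T$. They proved that \eqref{pic} holds with $\E T$ in place of $t$ if $T$ is integrable. They also proved that
\begin{equation}\label{ad}
\pr(M(T)>u)\sim\Gamma(1-\lambda)\,\pr(T>m(u))
\end{equation}
if the tail of $T$ is regularly varying with parameter $\lambda\in[0,1)$ and Berman's condition $r(t)\log t\to0$ holds. Tan and Hashorva \cite{TH} allowed $r(t)\log t$ to have any finite limit, which changes the constant in \eqref{ad}. D\k{e}bicki and Peng \cite{DP} added the case $\lambda=1$ under Berman's condition, in the wider setting of sojourn times and of $1-r$ regularly varying at zero. Related results for random fields are in \cite{DHS,SK}. To our knowledge, all results for non-integrable $T$ require both a regularly varying tail and a finite limit of $r(t)\log t$.

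In this paper we remove both requirements. We show that for every $T$ with $\pr(T>0)>0$,
\[
\pr(M(T)>u)\sim\E\big[1-e^{-\Lambda_u(T)}\big],
\]
where $\Lambda_u(t)$ is an explicit function of one standard normal variable. At infinity it is enough that $(r(xt)-r(t))\log t\to0$ uniformly in $x\in[1,2]$, and an averaged form of this condition also suffices. For monotone $r$ we prove that the condition is necessary. For regularly varying tails we obtain the factor by which \eqref{ad} must be corrected. Among covariances satisfying the pointwise condition, \eqref{ad} with $\lambda\in(0,1)$ turns out to be equivalent to Berman's condition.

When $r(t)\log t\to\infty$, limit laws for $M(t)$ are known from Mittal and Ylvisaker \cite{MY}, McCormick \cite{Mc} and Ho and McCormick \cite{HM}. Recently Li and Muirhead \cite{LM} proved a Gaussian limit under a different flatness condition. Such limit laws do not settle our problem, because the values of $T$ that matter are then those for which $\{M(t)>u\}$ is itself a rare event. The main step is therefore an approximation of $\pr(M(t)>u)$ whose \emph{relative} error is small uniformly in $t$.

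Several ideas are borrowed. The model with one common Gaussian factor is that of \cite{MY}. Using the sample mean as the factor comes from \cite{Mc,HM}. The blocking and comparison scheme is the classical one of \cite[Chapter 12]{LLR}. We add a small independent noise to the sample mean, so that all strengths of dependence can be treated together, and we shift the grids at random, so that an integral condition on $r$ is enough.

Section \ref{s.notation} lists the assumptions, Section \ref{s.results} states the results, and Section \ref{s.proofs} contains the proofs.

\section{Notation}\label{s.notation}

Throughout, $X$ is centered, stationary and Gaussian, with a.s.\ continuous paths and covariance $r$. The random variable $T\ge0$ is independent of $X$, satisfies $\pr(T>0)>0$, and has tail $\bar F(t)=\pr(T>t)$. By $\N$ we denote a standard normal variable independent of $(X,T)$, with density $\varphi$ and tail $\Psi$. The assumptions on $r$ are taken from the following list.

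\medskip\noindent
{\bf A1} $r(t)=1-C|t|^\alpha+o(|t|^\alpha)$ as $t\to0$, where $\alpha\in(0,2]$ and $C>0$;\\[2pt]
{\bf A2} $r(t)<1$ for $t>0$;\\[2pt]
{\bf A3} $r(t)\log t\to0$ as $t\to\infty$;\\[2pt]
{\bf A4} $\sup_{x\in[1,2]}|r(xt)-r(t)|\log t\to0$ as $t\to\infty$;\\[2pt]
{\bf A5} $r(t)\to r_\infty\in[0,1)$, and for some $\gamma>2/(1-r_\infty)$ and some measurable function $\rho\ge0$ on $[0,\infty)$ with $\sup\rho<1$,
\[
\frac1t\int_1^t s^{\gamma|r(s)-\rho(t)|}\,ds\to1,\qquad t\to\infty .
\]

Clearly {\bf A3} implies {\bf A4}. Given {\bf A1} and {\bf A2}, condition {\bf A4} implies {\bf A5} with $\rho(t)=\max(r(t\vee1),0)$; see Lemma \ref{l.cov}. Changing $\rho(t)$ by $o(1/\log t)$ does not affect the limit in {\bf A5}.

Condition {\bf A4} is a pointwise form of the condition $t^{-1}\log t\int_0^t|r(s)-r(t)|ds\to0$ of \cite{Mc}. It holds if $r(t)\log t$ has a finite limit, and also if eventually $r(t)\downarrow0$ and $r(t)\log t$ increases. Neither convexity nor monotonicity is required. Condition {\bf A5} with $\rho=0$ is a continuous-time analogue of the condition in \cite[Section 4.5]{LLR}.

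Some results concern the following classes of \cite{AD}, where $L$ is slowly varying at $\infty$:
\begin{itemize}
\item[{\bf D2}] $\bar F(t)=L(t)t^{-\lambda}$ with $\lambda\in(0,1)$;
\item[{\bf D3}] $\bar F(t)=L(t)$, in which case we put $\lambda=0$.
\end{itemize}

Let $\mathcal H_\alpha=\lim_{S\to\infty}S^{-1}\E\exp(\sup_{t\in[0,S]}(\sqrt2B_\alpha(t)-t^\alpha))$ be Pickands' constant, where $B_\alpha$ is a fractional Brownian motion with Hurst parameter $\alpha/2$. With $v_0=\sqrt{2/\alpha}$, we extend $m$ to the real line by
\[
m(v)=\big[C^{1/\alpha}\mathcal H_\alpha(v\vee v_0)^{2/\alpha}\Psi(v)\big]^{-1}.
\]
Since $v<\varphi(v)/\Psi(v)\le1+v^+$, the function $m$ is continuous and strictly increasing, and
\begin{equation}\label{mder}
(\log m)'(v)\le1+v^+\quad(v\ne v_0),\qquad (\log m)'(v)\ge v-\frac2{\alpha v}\quad(v>v_0).
\end{equation}
Moreover $m(v)\sim{\rm const}\cdot v^{1-2/\alpha}e^{v^2/2}$ as $v\to\infty$. In particular $m(v+x/v)/m(v)\to e^x$ locally uniformly in $x$.

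Given $\rho$, define
\[
V_u(t)=\frac{u-\sqrt{\rho(t)}\,\N}{\sqrt{1-\rho(t)}},\qquad
\Lambda_u(t)=\frac{t\,(1-\rho(t))^{-1/\alpha}}{m(V_u(t))},\qquad
p_u(t)=\E\big[1-e^{-\Lambda_u(t)}\big].
\]
Let $w(t)$ solve $m(w)=t(1-\rho(t))^{-1/\alpha}$, with $w(t)=-\infty$ if there is no solution. Then $w(t)^2\sim2\log t$ as $t\to\infty$. The letters $K$ and $c$ stand for positive constants that may change from line to line and do not depend on $u$, $t$ or $n$.

\section{Main results}\label{s.results}

The first theorem makes no assumption on the tail of $T$.

\begin{Theorem}\label{th.main}
Assume {\bf A1}, {\bf A2} and {\bf A5}. For every $\delta>0$,
\begin{equation}\label{unif}
\lim_{u\to\infty}\ \sup_{t\ge\delta}\left|\frac{\pr(M(t)>u)}{p_u(t)}-1\right|=0 .
\end{equation}
Moreover, for every $T$,
\begin{equation}\label{main}
\pr(M(T)>u)\sim\E\big[1-e^{-\Lambda_u(T)}\big],\qquad u\to\infty .
\end{equation}
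\end{Theorem}

\begin{Rem}
Under {\bf A3} we may take $\rho=0$, and \eqref{main} reads $\pr(M(T)>u)\sim1-\E e^{-T/m(u)}$. The known asymptotics for $\lambda\in[0,1]$ then follow from the Abelian theorem for Laplace transforms. For integrable $T$, the result of \cite{AD} needs no condition on $r$ at infinity, and we add nothing to it.
\end{Rem}

For monotone covariances the assumption cannot be weakened.

\begin{Theorem}\label{th.sharp}
Let $r$ be nonincreasing on $[0,\infty)$ and satisfy {\bf A1}. Put $\rho(t)=r(t\vee1)$. Then \eqref{main} holds for every $T$ if and only if {\bf A4} holds.
\end{Theorem}

\begin{Rem}
Condition {\bf A4} can fail for such $r$. An example is $r(t)=\sum_{k\ge1}2^{-k}(1-|t|e^{-4^k})^+$.
\end{Rem}

The next theorem extends \eqref{ad}, to which it reduces for $\rho=0$.

\begin{Theorem}\label{th.reg}
Assume {\bf A1}, {\bf A2} and {\bf A5}, and let $T$ satisfy {\bf D2} or {\bf D3}. Then, as $u\to\infty$,
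\[
\pr(M(T)>u)\sim\Gamma(1-\lambda)\,\pr\Big(\sqrt{1-\rho(T)}\,w(T)+\sqrt{\rho(T)}\,\N>u\Big).
\]
\end{Theorem}

Under {\bf D2}, the distance from \eqref{ad} is governed by
\[
\omega(u)=\tfrac12u^2\rho(m(u))=(1+o(1))\,\rho(m(u))\log m(u).
\]

\begin{Theorem}\label{th.size}
Assume {\bf A1}, {\bf A2} and {\bf A5}, and let $T$ satisfy {\bf D2}. Then, as $u\to\infty$,
\[
\pr(M(T)>u)=\Gamma(1-\lambda)\bar F(m(u))\exp\left(-\frac{\lambda(1-\lambda)}{1-(1-\lambda)r_\infty}\,\omega(u)+o\big(1+\omega(u)\big)\right).
\]
In particular, \eqref{ad} holds if and only if $\rho(t)\log t\to0$. Under {\bf A4} this is equivalent to {\bf A3}.
\end{Theorem}

\begin{Rem}
Whenever $\rho(t)\log t$ is bounded, convergent or not, Theorem \ref{th.size} gives the exact asymptotics. The case $r(t)\log t\to R<\infty$ of \cite{TH} corresponds to the factor $e^{-\lambda(1-\lambda)R}$. If $\rho(t)\log t\to\infty$, then $\pr(M(T)>u)=o(\bar F(m(u)))$. If $r_\infty>0$, the exponential rate changes as well:
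\[
\log\pr(M(T)>u)\sim-\frac{\lambda u^2}{2(1-(1-\lambda)r_\infty)} .
\]
\end{Rem}

For logarithmic decay the correction can be computed up to a factor $1+o(1)$.

\begin{Corollary}\label{c.log}
Assume {\bf A1} and {\bf A2}. Let $r(t)=\kappa(\log t)^{-\beta}+o(1/\log t)$ and $\bar F(t)\sim c_0t^{-\lambda}$, where $\kappa,c_0>0$ and $\beta,\lambda\in(0,1)$. Put
\[
\varrho(s)=\kappa(s^2/2)^{-\beta},\qquad \Phi_u(s)=\frac{\lambda s^2}2+\frac{(u-s\sqrt{1-\varrho(s)})^2}{2\varrho(s)} .
\]
Then
\[
\pr(M(T)>u)\sim\Gamma(1-\lambda)\bar F(m(u))\exp\Big(\frac{\lambda u^2}2-\min_{|s-u|\le u\varrho(u)}\Phi_u(s)\Big).
\]
For $\beta>1/2$ the last factor can be replaced by $\exp\big(-\lambda(1-\lambda)\kappa(u^2/2)^{1-\beta}\big)$.
\end{Corollary}

\begin{Rem}
The corollary applies, with $\kappa=\alpha^{-\beta}$, to $r(t)=(\log(e+|t|^\alpha))^{-\beta}$ for every $\alpha\in(0,2]$. This is a covariance because it is a completely monotone function of $|t|^\alpha$.
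\end{Rem}

\section{Proofs}\label{s.proofs}

We first recall two known lemmas. The first combines \cite[Theorem D.2]{Pit} and \cite[Lemma 12.2.11]{LLR}.

\begin{Lemma}\label{l.pick}
Assume {\bf A1} and {\bf A2}, and fix $h,a>0$. As $v\to\infty$ we have $\pr(M(h)>v)\sim h/m(v)$. Moreover, with $q=av^{-2/\alpha}$,
\[
\pr(M(h)>v)-\pr\Big(\max_{0\le kq\le h}X(kq)>v\Big)\le\frac{h\vartheta(a)+o(1)}{m(v)},
\]
where $\vartheta(a)\to0$ as $a\to0$.
\end{Lemma}

The second consists of Slepian's inequality and the normal comparison lemma \cite[Theorem 4.2.1]{LLR}. By approximation, part (a) also applies to piecewise continuous processes.

\begin{Lemma}\label{l.comp}
Let $\xi^0,\xi^1$ be centered Gaussian vectors with unit variances and correlation matrices $R^0,R^1$. Put $P_k=\pr(\max_i\xi^k_i>v)$ and $\bar R_{ij}=|R^0_{ij}|\vee|R^1_{ij}|$.

{\rm(a)} If $R^0_{ij}\le R^1_{ij}$ for all $i,j$, then $P_1\le P_0$.

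{\rm(b)} $|P_1-P_0|\le\frac1{2\pi}\sum|R^1_{ij}-R^0_{ij}|(1-\bar R_{ij}^2)^{-1/2}\exp(-v^2/(1+\bar R_{ij}))$, where the sum is over $i<j$ with $R^0_{ij}\neq R^1_{ij}$.
\end{Lemma}

Next we collect the consequences of {\bf A4} and {\bf A5}.

\begin{Lemma}\label{l.cov}
Assume {\bf A1} and {\bf A2}.

{\rm(a)} If {\bf A5} holds, then $\Delta(t):=t^{-1}\int_0^t|r(s)-\rho(t)|ds=o(1/\log t)$ and $\rho(t)\to r_\infty$. Moreover, for every $\eps>0$ there is $t_0$ such that
\begin{equation}\label{potter}
|\rho(t)-\rho(s)|\le\eps\,\frac{1+\log(t/s)}{\log s},\qquad t\ge s\ge t_0 .
\end{equation}

{\rm(b)} If {\bf A4} holds, then {\bf A5} holds with $\rho(t)=\max(r(t\vee1),0)$.
\end{Lemma}

\begin{proof}
(a) For $s\ge\sqrt t$ and $x\ge0$ we have $s^x-1\ge\frac12x\log t$. The part of $\Delta(t)$ coming from $s<\sqrt t$ is at most $2/\sqrt t$. Hence $\Delta(t)=o(1/\log t)$, and so $\rho(t)\to r_\infty$. For $x\in[1,2]$ we have $|\rho(xt)-\rho(t)|\le\Delta(t)+2\Delta(xt)$. Passing from $s$ to $t$ in at most $1+\log_2(t/s)$ such steps gives \eqref{potter}.

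(b) The same chaining gives \eqref{potter} for $r$. Hence $s^{\gamma|r(s)-r(t)|}\le(et/s)^{\gamma\eps}$ for $t_0\le s\le t$. Integrating and letting $\eps\to0$, we get the limit in {\bf A5} for every $\gamma>0$, with $r(t)$ in place of $\rho(t)$. As in (a), $t^{-1}\int_0^t|r(s)-r(t)|ds=o(1/\log t)$, and therefore
\[
r(t)=\var\Big(\frac1t\int_0^tX(s)ds\Big)+o(1/\log t).
\]
The variance is nonnegative, so $\rho(t)=r(t)+o(1/\log t)$. It converges to the mass $r_\infty$ of the spectral measure at zero, and $r_\infty<1$ because $r\not\equiv1$. Finally, $\sup\rho<1$ by {\bf A2} and continuity.
\end{proof}

For $\theta\in(0,2]$ and $\rho\in[0,1)$ put
\[
I(\theta,\rho)=\frac{\theta(1-\theta)\rho}{1-(1-\theta)\rho}.
\]

\begin{Lemma}\label{l.mom}
Let $\rho\ge0$ be any function with $\sup\rho<1$. For $u\ge1$, $t>0$ and $\theta\in(0,2]$,
\[
\E\Lambda_u(t)^\theta\le K\,(t/m(u))^\theta\exp\big(-I(\theta,\rho(t))u^2/2\big).
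\]
Moreover, $\E\Lambda_u(t)\sim t/m(u)$ as $u\to\infty$, uniformly in $t>0$.
\end{Lemma}

\begin{proof}
Write $\rho=\rho(t)$, $V=V_u(t)$ and $D=1-(1-\theta)\rho$. Completing the square gives, for $f\ge0$,
\begin{equation}\label{tilt}
\E\big[f(V)e^{-\theta V^2/2}\big]=\sqrt{\frac{1-\rho}{D}}\;e^{-\theta u^2/(2D)}\;\E f\Big(\frac{u\sqrt{1-\rho}}{D}+\sqrt{\frac\rho D}\,\N\Big).
\end{equation}
For $v\ge0$, the function $e^{v^2/2}/m(v)$ is at most $K(1+v)^{2/\alpha-1}$, and it is asymptotic to a multiple of $v^{2/\alpha-1}$. For $v<0$ we have $1/m(v)\le K$. Also $\pr(V<0)\le e^{-u^2/(2\rho)}\le e^{-\theta u^2/(2D)}$. Since $\theta/D=\theta+I(\theta,\rho)$, the bound follows from \eqref{tilt}.

For $\theta=1$ we have $D=1$, and $\pr(V<0)=o(1/m(u))$ because $\sup\rho<1$. Now \eqref{tilt} and dominated convergence give $\E[1/m(V)]\sim(1-\rho)^{1/\alpha}/m(u)$, uniformly in $t$.
\end{proof}

The following Poisson approximation has a small relative error and does not require stationarity.

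\begin{Lemma}\label{l.poisson}
Let $t_n\ge\delta>0$ and $v_n\to\infty$, with $t_n/m(v_n)$ bounded. Let $Y_n$ be continuous centered Gaussian processes on $[0,t_n]$ with unit variance and correlation $R_n$. Suppose that there is $d>0$ such that, for every $\eps>0$:
\begin{itemize}
\item[\rm(i)] for some $h_0>0$ and all large $n$, $\big|1-R_n(s,s')-dC|s-s'|^\alpha\big|\le\eps|s-s'|^\alpha$ whenever $|s-s'|\le h_0$;
\item[\rm(ii)] $\limsup_n\sup_{|s-s'|\ge\eps}|R_n(s,s')|<1$;
\item[\rm(iii)] $\displaystyle\frac{v_n^2}{t_nm(v_n)}\iint_{|s-s'|\ge\eps}|R_n|\exp\Big(\frac{v_n^2|R_n|}{1+|R_n|}\Big)ds\,ds'\to0$.
\end{itemize}
Then $\pr(\sup_{[0,t_n]}Y_n>v_n)\sim1-\exp(-d^{1/\alpha}t_n/m(v_n))$.
\end{Lemma}

\begin{proof}
We drop the index $n$, take $n$ large, and put $\mu=d^{1/\alpha}/m(v)$. Fix $\eps\in(0,1/4)$. Let $\xi^\pm$ be stationary Gaussian processes with correlations $\exp(-(1\pm\eps)dC|s|^\alpha)$. By (i) there is $h\in(0,\eps\delta]$ such that $R(s,s')$ lies between these two correlations for $|s-s'|\le h$. Choose $a$ so that $\vartheta(a)\le\eps$ in Lemma \ref{l.pick} applied to $\xi^-$. Put $q=av^{-2/\alpha}$ and $N=\lfloor t/h\rfloor$. For shifts $U_0,\dots,U_{N-1}\in[0,q)$ define
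\[
G_j=\{jh+U_j+kq:\ 0\le kq\le(1-2\eps)h\},\qquad G=\bigcup_{j<N}G_j,\qquad \pi_j=\pr(\max_{G_j}Y>v).
\]
Then $G_j\subset[jh,jh+(1-\eps)h]$, so different grids are at distance at least $\eps h$.

Apply Slepian's inequality and Lemma \ref{l.pick}, with $\xi^+$ for the upper bound and $\xi^-$ for the lower bound. For every interval $J\subset[0,t]$ of length at most $h$ and all shifts,
\[
\pr(\sup_JY>v)\le(1+K_1\eps)h\mu,\qquad \pi_j\ge(1-K_1\eps)h\mu,
\]
where $K_1$ depends only on $\alpha$. Sum over the $N$ blocks $[jh,(j+1)h]$ and the remaining interval. Since $h\le\eps t$, we get
\begin{equation}\label{blocks}
0\le\pr(\sup_{[0,t]}Y>v)-\pr(\max_GY>v)\le K_2\eps t\mu,\qquad
\Big|\prod_{j<N}(1-\pi_j)-e^{-t\mu}\Big|\le K_2\eps t\mu,
\end{equation}
where $K_2$ also depends only on $\alpha$.

Now compare $Y$ on $G$ with the vector that has the same law on each $G_j$ and independent blocks. By (ii) and Lemma \ref{l.comp}(b),
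\[
\Big|\pr(\max_GY\le v)-\prod_{j<N}(1-\pi_j)\Big|\le Ke^{-v^2}\sum_{i<j}\ \sum_{s\in G_i,\,s'\in G_j}|R|\exp\Big(\frac{v^2|R|}{1+|R|}\Big).
\]
Average the sum over independent uniform shifts $U_j$. The average is at most $q^{-2}$ times the integral in (iii) over $\{|s-s'|\ge\eps h\}$. Since $q^{-2}e^{-v^2}\le Kv^2\mu^2$, condition (iii) shows that for some choice of shifts the right side is $o(t\mu)$.

Together with \eqref{blocks}, this shows that the two sides of the claim differ by at most $(2K_2\eps+o(1))t\mu$. As $t\mu$ is bounded, $1-e^{-t\mu}\ge ct\mu$ with $c$ independent of $\eps$. Letting $\eps\to0$ finishes the proof.
\end{proof}

The last lemma extracts the common factor from $X$. In it $\rho=\rho(t)$ and
\[
g(v)=1-\exp\big(-t(1-\rho)^{-1/\alpha}/m(v)\big).
\]

\begin{Lemma}\label{l.factor}
Assume {\bf A1}, {\bf A2} and {\bf A5}, and put $\eta=2\Delta(t)+1/t$. For large $t$ we can write
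\[
X(s)=b(s)Z+\sqrt{1-b(s)^2}\,Y(s),\qquad s\in[0,t],
\]
where $Z$ is standard normal and independent of $Y$, and $b$ is deterministic with
\begin{equation}\label{b}
|b(s)b(s')-\rho|\le3\eta,\qquad|b(s)-\sqrt\rho|\le\frac{2\eta}{\sqrt{\rho+\eta}} .
\end{equation}
Moreover, as $t\to\infty$, $\pr(\sup_{[0,t]}Y>v)\sim g(v)$ uniformly in $v\in\mathbb R$.
\end{Lemma}

\begin{proof}
{\it Construction.} Let $\bar X=t^{-1}\int_0^tX(s)ds$ and
\[
k(s)=\cov(X(s),\bar X)=\frac1t\int_0^sr(x)dx+\frac1t\int_0^{t-s}r(x)dx .
\]
Then $|k(s)-\rho|\le\eta$, and hence $|\var\bar X-\rho|\le\eta$. With $\N'$ standard normal and independent of $X$, put
\[
Z=\frac{\bar X+\sqrt{\rho+\eta-\var\bar X}\,\N'}{\sqrt{\rho+\eta}},\qquad b(s)=\cov(X(s),Z)=\frac{k(s)}{\sqrt{\rho+\eta}} .
\]
We have $(\rho+\eta)(\rho-3\eta)\le k(s)k(s')\le(\rho+\eta)^2$, which gives the first bound in \eqref{b}. The second follows from $|k(s)-\rho|\le\eta$ and $0\le\sqrt{\rho(\rho+\eta)}-\rho\le\eta/2$. Since $|k'|\le2/t$ and $\eta\ge1/t$, we also have $|b(s)-b(s')|\le2|s-s'|/\sqrt t$.

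Let $\sigma=\sqrt{1-b^2}$ and $Y=(X-bZ)/\sigma$. Then $Y$ is independent of $Z$, has unit variance, and has correlation
\[
R(s,s')=\frac{r(s-s')-b(s)b(s')}{\sigma(s)\sigma(s')} .
\]
By \eqref{b} and Lemma \ref{l.cov}, $\sigma^2\to1-r_\infty$ uniformly on $[0,t]$.

We now check the conditions of Lemma \ref{l.poisson}, with $d=1/(1-r_\infty)$, along any sequence with $t\to\infty$ and $t/m(v)\le A$. Along such a sequence $v\to\infty$.

{\it Condition {\rm(i)}.} We have the identity
\[
2\sigma(s)\sigma(s')(1-R(s,s'))=2(1-r(s-s'))-(b(s)-b(s'))^2-(\sigma(s)-\sigma(s'))^2 .
\]
The last two terms are $O(|s-s'|^2/t)$. Since $\alpha\le2$, (i) follows from {\bf A1}.

{\it Condition {\rm(ii)}.} Put $r^*=(r-r_\infty)/(1-r_\infty)$. Then $R(s,s')-r^*(s-s')\to0$ uniformly, so $r^*$ is a correlation function. It is continuous, tends to zero, and is less than $1$ away from the origin. It never equals $-1$, because $r^*(s)=-1$ would force $r^*(2s)=1$. This proves (ii).

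{\it Condition {\rm(iii)}.} Choose $\theta\in(0,1)$ and $\gamma'$ with $2/((1-r_\infty)(1-\theta))<\gamma'<\gamma$. Choose $s_0>\eps$ so that $|R|\le\theta/8$ for $|s-s'|\ge s_0$ and large $t$. We split the integral according to $x=|s-s'|$.

For $\eps\le x\le s_0$ we have $|R|\le\bar R<1$ by (ii). This range contributes at most
\[
2s_0v^2e^{v^2\bar R/(1+\bar R)}/m(v)\to0 .
\]
The range $s_0\le x\le t^{1-\theta}$ contributes at most
\[
2t^{1-\theta}v^2e^{\theta v^2/8}/m(v)\le Kv^2m(v)^{-\theta}e^{\theta v^2/8}\to0 .
\]

For $x>t^{1-\theta}$, let $v_1\le v$ solve $m(v_1)=t/A$, so that $v_1^2\sim2\log t$. By \eqref{mder}, the function $v^2e^{v^2y}/m(v)$ decreases for large $v$, uniformly in $y\in[0,1/4]$. So this range contributes at most
\[
\frac A{t^2}\iint_{|s-s'|>t^{1-\theta}}v_1^2|R|\,e^{v_1^2|R|}\,ds\,ds' .
\]
By \eqref{b} and $\eta\log t\to0$, we have $v_1^2|R|\le\gamma'|r(x)-\rho|\log x+o(1)$ uniformly in this range. Since $ye^y\le K(e^{\gamma y/\gamma'}-1)$ for $y\ge0$, the contribution is at most
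\[
\frac Kt\int_1^t\Big((1+o(1))\,x^{\gamma|r(x)-\rho|}-1\Big)dx ,
\]
which tends to zero by {\bf A5}.

{\it Uniformity.} Lemma \ref{l.poisson} now gives the claim along every sequence with $t/m(v)$ bounded. If $t/m(v)\to\infty$, then $g(v)\to1$. In that case, for every $A$, eventually $v\le v_1$, and
\[
\pr(\sup Y>v)\ge\pr(\sup Y>v_1)\to1-\exp(-d^{1/\alpha}A).
\]
So the claim holds here too. Every sequence has a subsequence of one of these two kinds.
\end{proof}

\subsection{Proof of Theorem \ref{th.main}}

To prove \eqref{unif} it suffices to consider sequences $u\to\infty$, $t\ge\delta$, along which $u^{-2}\log t\to\ell\in[0,\infty]$.

\smallskip
{\it Case $\ell=0$.} Apply Lemma \ref{l.poisson} to $X$, with $d=1$ and $v=u$. Condition (i) is {\bf A1}. Condition (ii) holds because $r(t)\to r_\infty\in[0,1)$ and $|r(t)|<1$ for $t>0$, the value $-1$ being excluded as above. The expression in (iii) is at most $2tu^2e^{u^2\bar R/(1+\bar R)}/m(u)$ for some $\bar R<1$. It tends to zero since $t=e^{o(u^2)}$. Thus $\pr(M(t)>u)\sim t/m(u)$.

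By Lemma \ref{l.mom}, $\E\Lambda_u(t)\sim t/m(u)$ and
\[
\E\Lambda_u(t)^2\le K(t/m(u))^2e^{u^2\rho/(1+\rho)}=o(t/m(u)).
\]
Hence $p_u(t)\sim t/m(u)$ as well.

\smallskip
{\it Case $0<\ell<\infty$.} We use Lemma \ref{l.factor}, noting that now $\eta u^2\to0$. Put $V(z)=(u-\sqrt\rho z)/\sqrt{1-\rho}$, so that $p_u(t)=\E g(V(Z))$. Given $Z=z$, the event $\{M(t)>u\}$ says that $Y(s)>(u-b(s)z)/\sqrt{1-b(s)^2}$ for some $s$. By \eqref{b}, this boundary differs from $V(z)$ by at most
\[
e(z)=K\eta\Big(u+\frac{|z|}{\sqrt{\rho+\eta}}\Big).
\]
Therefore
\begin{equation}\label{sandwich}
(1+o(1))\,\E g(V(Z)+e(Z))\le\pr(M(t)>u)\le(1+o(1))\,\E g(V(Z)-e(Z)).
\end{equation}
By \eqref{mder} and the concavity of $y\mapsto1-e^{-y}$,
\begin{equation}\label{lip}
g(v)\le g(v-x)\le e^{(1+v^+)x}g(v),\qquad v\in\mathbb R,\ x\ge0 .
\end{equation}
Put $\tau=u\sqrt{\rho+\eta}$, and let $B\to\infty$ so slowly that $B^2u\sqrt\eta\to0$.

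If $|z|\le B(1+\tau)$, then $|V(z)|\le KBu$ and $e(z)\le KB\sqrt\eta$. So \eqref{lip} gives $g(V(z)\pm e(z))\sim g(V(z))$, uniformly in such $z$.

If $|z|>B(1+\tau)$, we use $V(z)-e(z)\ge V(0)-K\eta u-K\sqrt{\rho+\eta}\,|z|$. By \eqref{lip},
\[
g(V(z)-e(z))\le Kg(V(0))e^{K\tau|z|}\le Kg(V(0))e^{z^2/4}.
\]
Thus such $z$ contribute $o(g(V(0)))$ to $p_u(t)$ and to both expectations in \eqref{sandwich}. Since $p_u(t)\ge g(V(0))/2$, we conclude that $\pr(M(t)>u)\sim p_u(t)$.

\smallskip
{\it Case $\ell=\infty$.} Put $u'=\sqrt{(1-r_\infty)\log t}$, so that eventually $u'\ge u$. In probability, $V_{u'}(t)/\sqrt{\log t}\to1$ and hence $\Lambda_{u'}(t)\to\infty$. So $p_{u'}(t)\to1$, and by the previous case $\pr(M(t)>u')\to1$. Both quantities are nonincreasing in the level, so both tend to $1$ at level $u$ as well. This proves \eqref{unif}.

\smallskip
To prove \eqref{main}, note that $\pr(M(T)>u)\ge c/m(u)$ for large $u$, because $\pr(T>0)>0$. By Lemmas \ref{l.pick} and \ref{l.mom}, the event $\{T<\delta\}$ contributes at most $(1+o(1))\delta/m(u)$ to either side of \eqref{main}. Apply \eqref{unif} on $\{T\ge\delta\}$ and let $\delta\to0$. \qed

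\subsection{Proof of Theorem \ref{th.sharp}}

Here {\bf A2} is automatic, and $r\downarrow r_\infty\in[0,1)$. Sufficiency follows from Lemma \ref{l.cov}(b) and Theorem \ref{th.main}.

Suppose that {\bf A4} fails, and write $\rho=r(t)$, $w=w(t)$. There are $\delta>0$ and a sequence $t=t_n\to\infty$ along which
\[
r(t/2)-r(t)\ge\eta:=\delta/w^2 .
\]
Choose $u=u_n=w(1-\rho/2)/\sqrt{1-\rho}$. We first show that \eqref{unif} fails along $(t_n,u_n)$, and then construct $T$.

\smallskip
{\it Asymptotics of $p_u(t)$.} The variable $\zeta=w(w-V_u(t))$ is normal with variance $\varsigma^2=w^2\rho/(1-\rho)$ and mean $-\varsigma^2/2$. Let $\nu_n$ be its law multiplied by $(1+\varsigma)e^{\varsigma^2/8}$. For $\varsigma>0$ this measure has density
\[
\frac{1+\varsigma}{\varsigma\sqrt{2\pi}}\exp\Big(-\frac x2-\frac{x^2}{2\varsigma^2}\Big),
\]
which is at most $Ke^{-x/2}$ for $|x|\ge1$. For $\varsigma=0$ it is the unit mass at $0$. Pass to a subsequence along which $\varsigma$ converges in $[0,\infty]$. Then $\nu_n$ converges vaguely to a nonzero measure $\nu$. Moreover, $\int f_nd\nu_n\to\int fd\nu$ whenever $f_n\to f$ locally uniformly, $f$ is continuous and $0\le f_n(x)\le K\min(1,e^{3x/4})$.

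We have $\Lambda_u(t)=m(w)/m(w-\zeta/w)$. The ratio $m(w)/m(w-x/w)$ tends to $e^x$ locally uniformly. By \eqref{mder}, it is at most $e^{3x/4}$ for $x\le0$ and large $w$. Hence
\begin{equation}\label{pn}
(1+\varsigma)e^{\varsigma^2/8}p_u(t)\to\int\big(1-\exp(-e^x)\big)\nu(dx)\in(0,\infty).
\end{equation}

\smallskip
{\it Upper bound for $\pr(M(t)>u)$.} Fix $\eps>0$ and put $C'=(1+\eps)C/(1-r_\infty)$. Cut each half of $[0,t]$ into blocks of a small fixed length $h$, the last block being possibly shorter. For $s$ in the $j$th block, lying in the $i$th half, put
\[
Y^*(s)=\sqrt\eta\,\N_i+\sqrt{1-\eta}\,\xi_j(s),\qquad X^*(s)=\sqrt\rho\,\N+\sqrt{1-\rho}\,Y^*(s).
\]
Here $\N_1,\N_2$ are standard normal, the $\xi_j$ are stationary Gaussian with correlation $e^{-C'|s|^\alpha}$, and all these objects are independent of each other and of $\N$.

The covariance of $X^*$ does not exceed that of $X$. Within a block this follows from {\bf A1}, for small $h$ and large $n$. For different blocks of one half it follows from $\rho+\eta\le r(t/2)$, and for different halves from $\rho=r(t)$. By Slepian's inequality,
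\[
\pr(M(t)>u)\le\E f_n^*(\zeta),\qquad f_n^*(x)=\pr(\sup_{[0,t]}Y^*>w-x/w).
\]
Given $\N_i$, the level that $\xi_j$ has to exceed is
\[
w+\frac{-x-\sqrt\delta\N_i+\delta/2+o(1)}{w}.
\]
Put $\chi_i=\exp(\sqrt\delta\N_i-\delta/2)$. Lemma \ref{l.pick} and the independence of the blocks give
\[
f_n^*(x)\to f^*_\eps(x):=1-\E\exp\big(-(1+\eps)^{1/\alpha}e^x(\chi_1+\chi_2)/2\big).
\]
The convergence is locally uniform, since the functions are monotone and the limit is continuous. On each block the correlation of $Y^*$ is at least that of $\xi_j$. So Slepian's inequality and a union bound give $f_n^*(x)\le Km(w)/m(w-x/w)\le Ke^{3x/4}$ for $x\le0$. Therefore
\[
\limsup_{n\to\infty}\,(1+\varsigma)e^{\varsigma^2/8}\pr(M(t)>u)\le\int f^*_\eps\,d\nu .
\]
Let $\eps\to0$. The variable $(\chi_1+\chi_2)/2$ is nondegenerate with mean $1$, so $f_0^*(x)<1-\exp(-e^x)$ for all $x$, by Jensen's inequality. Writing $P_n=p_{u_n}(t_n)$ and using \eqref{pn}, we obtain
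\begin{equation}\label{fail}
\limsup_{n\to\infty}\ \pr(M(t_n)>u_n)/P_n<1 .
\end{equation}

\smallskip
{\it Construction of $T$.} We have $\varsigma^2/8=u^2\rho/(2(2-\rho)^2)\le r(1)u^2/2$. So \eqref{pn} shows that $m(u_n)P_n\to\infty$. We thin out the sequence recursively, with $c_1=1$. Having chosen the first $n-1$ pairs, put $c_n=2^{-n}c_{n-1}P_{n-1}$. Then take the $n$th pair so far out that $t_n>t_{n-1}$ and $c_nP_nm(u_n)\ge nt_{n-1}$.

Let $\pr(T=t_n)$ be proportional to $c_n$, and take $u=u_n$ in \eqref{main}. The atoms above $t_n$ contribute $O(2^{-n}c_nP_n)$ to either side. By stationarity and Lemmas \ref{l.pick} and \ref{l.mom}, the atoms below $t_n$ contribute $O(t_{n-1}/m(u_n))=o(c_nP_n)$. Hence \eqref{fail} shows that \eqref{main} fails for this $T$. \qed

\subsection{Proof of Theorem \ref{th.reg}}

Write $P(u)=\pr(M(T)>u)$ and fix $x>0$. Let $\tau_u=\inf\{s\ge0:X(s)>u\}$. For $t>0$ we have $\{M(t)>u\}=\{\tau_u<t\}$, so
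\[
\pr(M(xT)>u)=\E\bar F(\tau_u/x)+O(\Psi(u)).
\]
Since $\E T=\infty$, Fatou's lemma and \eqref{pic} give $m(u)P(u)\to\infty$. Hence $\Psi(u)=o(P(u))$, and $\pr(\tau_u\le A)=o(P(u))$ for every fixed $A$. Regular variation of $\bar F$ now gives $\pr(M(xT)>u)\sim x^\lambda P(u)$.

By \eqref{potter}, the function $t\mapsto\rho(t/x)$ also satisfies {\bf A5}. Apply \eqref{main} with this function and with the horizon $xT$. We get
\[
\E\big[1-e^{-x\Lambda_u(T)}\big]\sim\pr(M(xT)>u)\sim x^\lambda P(u).
\]
Put $W_u(y)=P(u)^{-1}\int_0^y\pr(\Lambda_u(T)>y')dy'$. The last relation says that $\int_0^\infty e^{-xy}dW_u(y)\to x^{\lambda-1}$ for all $x>0$. By the extended continuity theorem for Laplace transforms \cite[XIII.1, Theorem 2a]{Fe},
\[
W_u(y)\to y^{1-\lambda}/\Gamma(2-\lambda),\qquad y>0 .
\]
The functions $W_u$ are concave and the limit is differentiable, so the right derivatives converge. At $y=1$ this gives $\pr(\Lambda_u(T)>1)\sim P(u)/\Gamma(1-\lambda)$. It remains to note that $\Lambda_u(t)>1$ if and only if $V_u(t)<w(t)$. \qed

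\subsection{Proof of Theorem \ref{th.size}}

Write $m=m(u)$, $\omega=\omega(u)$, $\rho_u=\rho(m)$ and $D=1-(1-\lambda)\rho_u$. Put
\[
Q=\bar F(m)\exp\big(-I(\lambda,\rho_u)u^2/2\big)=\bar F(m)\exp\big(-\lambda(1-\lambda)\omega/D\big).
\]
Since $\rho_u\to r_\infty$, we have to show that $P(u)=\Gamma(1-\lambda)Qe^{o(1+\omega)}$.

\smallskip
{\it A general bound.} We have $-2u^{-2}\log Q\to\lambda/(1-(1-\lambda)r_\infty)<1$. So by Lemma \ref{l.mom} there is a small $c_1>0$ such that, for large $u$,
\[
\E[p_u(T);\,T<e^{c_1u^2}]\le Ke^{c_1u^2}/m\le Qe^{-c_1u^2}.
\]
For $t\ge e^{c_1u^2}$ put $y=\log(t/m)$. By \eqref{potter}, uniformly in such $t$,
\begin{equation}\label{flat}
u^2|\rho(t)-\rho_u|=o(1+|y|).
\end{equation}
Fix $0<\eps<\min(\lambda,1-\lambda)$. Use $1-e^{-x}\le x^\theta$ and Lemma \ref{l.mom}, with $\theta=\lambda-\eps$ for $y\ge0$ and $\theta=\lambda+\eps$ for $y<0$. The function $I$ is Lipschitz in $\rho$ on $[0,\sup\rho]$, and $|I(\theta,\rho_u)-I(\lambda,\rho_u)|\le K_3\eps\rho_u$ with $K_3$ independent of $\eps$. Together with \eqref{flat} this gives, for large $u$,
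\[
p_u(t)\le K\exp\big(\lambda y-\eps|y|/2-I(\lambda,\rho_u)u^2/2+K_3\eps\omega\big).
\]
By Potter's bounds \cite[Theorem 1.5.6]{BGT}, $\pr(T\ge me^k)\le K\bar F(m)e^{-\lambda k+\eps|k|/4}$ for the integers $k$ that occur. Summing over the ranges $k\le y<k+1$, we obtain for large $u$ and all $B\ge0$
\begin{equation}\label{tail}
\E\big[p_u(T);\,|\log(T/m)|\ge B\big]\le K_\eps Q\,e^{K_3\eps\omega-\eps B/4}+Qe^{-c_1u^2}.
\end{equation}
It now suffices to consider sequences along which $\omega\to\omega_*\in[0,\infty]$.

\smallskip
{\it Case $\omega_*<\infty$.} Here $r_\infty=0$. By \eqref{flat}, $u^2\rho(xm)/2\to\omega_*$ locally uniformly in $x>0$. Hence $u(V_u(xm)-u)\to\omega_*-\sqrt{2\omega_*}\N$, and
\[
p_u(xm)\to\E[1-e^{-x\chi}],\qquad\chi=\exp(\sqrt{2\omega_*}\N-\omega_*),
\]
locally uniformly in $x>0$. The measures $\pr(T/m\in dx)/\bar F(m)$ converge vaguely on $(0,\infty)$ to $\lambda x^{-\lambda-1}dx$. Small and large $x$ are controlled by \eqref{tail}. So \eqref{main} gives
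\[
\frac{P(u)}{\bar F(m)}\to\int_0^\infty\E[1-e^{-x\chi}]\lambda x^{-\lambda-1}dx=\Gamma(1-\lambda)\E\chi^\lambda=\Gamma(1-\lambda)e^{-\lambda(1-\lambda)\omega_*}.
\]

\smallskip
{\it Case $\omega_*=\infty$.} Taking $B=0$ in \eqref{tail} and letting $\eps\to0$ gives $P(u)\le Qe^{o(\omega)}$.

For the lower bound take $s=u\sqrt{1-\rho_u}/D$ and $t=m(s)$. Then $\log(t/m)=(s^2-u^2)/2+O(1)=O(\omega)$, so $\rho(t)\sim\rho_u$ by \eqref{flat}. We have $\Lambda_u(t)\ge1$ on the event $\{V_u(t)\le s\}=\{\N\ge z\}$, where
\[
z=\frac{u-s\sqrt{1-\rho(t)}}{\sqrt{\rho(t)}}\sim\frac{\lambda u\sqrt{\rho_u}}{D}.
\]
By \eqref{unif} and Potter's bounds,
\[
P(u)\ge c\bar F(t)\Psi(z)=\bar F(m)\exp\Big(-\frac{\lambda(s^2-u^2)}2-\frac{\lambda^2u^2\rho_u}{2D^2}+o(\omega)\Big)=Qe^{o(\omega)}.
\]

This proves the formula. It shows that \eqref{ad} holds exactly when $\omega(u)\to0$, that is, when $\rho(t)\log t\to0$. Under {\bf A4} we have $\rho(t)=r(t)+o(1/\log t)$, so this is {\bf A3}. \qed

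\subsection{Proof of Corollary \ref{c.log}}

Condition {\bf A4} holds and $r_\infty=0$. For large $s$ the function $t(s)=(1-\varrho(s))^{1/\alpha}m(s)$ is increasing, and $\log t(s)=s^2/2+O(\log s)$. Hence $r(t(s))=\varrho(s)+o(s^{-2})$, and we may choose $\rho$ so that $\rho(t(s))=\varrho(s)$ for large $s$. Then $w(t(s))=s$ and $\omega\sim u^2\varrho(u)/2\to\infty$. Moreover,
\[
\pr(\Lambda_u(t(s))>1)=\Psi(z(s)),\qquad z(s)=\frac{u-s\sqrt{1-\varrho(s)}}{\sqrt{\varrho(s)}},\qquad\Phi_u(s)=\frac{\lambda s^2+z(s)^2}2 .
\]

Let $J=\{s:|s-u|\le Bu\varrho(u)\}$, with $B>1$ large and fixed. If $T\notin t(J)$, then $|\log(T/m(u))|\ge B\omega$ for large $u$. Also $\pr(\Lambda_u(t)>1)\le Kp_u(t)$. So by \eqref{tail} and Theorem \ref{th.size}, the event $\{T\notin t(J)\}$ contributes $o(P(u))$ to $\pr(\Lambda_u(T)>1)$.

Uniformly on $J$ we have $\bar F(t(s))\sim\bar F(m(u))e^{\lambda(u^2-s^2)/2}$ and
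\[
z=O\big(u\varrho(u)^{1/2}\big),\qquad z'\sim-\varrho(u)^{-1/2},\qquad z''=O\big(u^{-1}\varrho(u)^{-1/2}\big).
\]
It follows that $\Phi_u''=\lambda+z'^2+zz''\sim1/\varrho(u)$ on $J$. Also, uniformly in $|x|\le B$,
\begin{equation}\label{phi}
\Phi_u\big(u+xu\varrho(u)\big)=\frac{\lambda u^2}2+u^2\varrho(u)\Big(\lambda x+\frac12\Big(\frac12-x\Big)^2+O(\varrho(u))\Big).
\end{equation}
So the minimum of $\Phi_u$ on $J$ is attained at $x=\frac12-\lambda+o(1)$, which lies in $(-1,1)$. Its distance from the ends of $J$ is much larger than $\sqrt{\varrho(u)}$.

We integrate $\Psi(z(s))$ over $J$ against $-d\bar F(t(s))$ by parts. The boundary term at the right end is at most $K\bar F(m(u))e^{-\lambda B\omega}$. At the left end $z>0$, and the term is at most $K\bar F(m(u))e^{\lambda u^2/2-\Phi_u}$. Both are $o(P(u))$, by Theorem \ref{th.size} and \eqref{phi}. By Theorem \ref{th.reg} and Laplace's method,
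\begin{align*}
\frac{P(u)}{\Gamma(1-\lambda)}&\sim\int_J\bar F(t(s))\varphi(z(s))|z'(s)|ds
\sim\frac{\bar F(m(u))e^{\lambda u^2/2}}{\sqrt{2\pi\varrho(u)}}\int_Je^{-\Phi_u(s)}ds\\
&\sim\bar F(m(u))\exp\Big(\frac{\lambda u^2}2-\min_J\Phi_u\Big).
\end{align*}
If $\beta>1/2$, then $u^2\varrho(u)^2\to0$. In this case \eqref{phi} gives
\[
\min_J\Phi_u=\frac{\lambda u^2}2+\frac{\lambda(1-\lambda)u^2\varrho(u)}2+o(1),
\]
which is the second claim. \qed

\end{document}
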